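\documentclass[12pt,leqno]{article}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\pa}{\partial}
\newcommand{\wt}{\widetilde}
\newcommand{\od}{\overset{\text{\rm def}}{=}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathfrak{X}}

\begin{document}

\title{Action along Ether Geodesics:\\
A Short Proof of the Membrane Representation
and the Phase Product Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Karasev showed that, on a symplectic manifold with an Ether
Hamiltonian, the phase function of a symplectic transformation is the
area of a membrane, and that phase functions compose by adding the
area of a geodesic triangle. We derive both results from one formula
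for the differential of the action along an Ether geodesic. This
formula expresses the Poincar\'e--Cartan invariant of the Ether
dynamics. Its restriction to a graph is the membrane representation,
and its sum over the sides of a triangle gives the phase product. No
symplectic groupoid is used, and no membrane is cut or lifted. The
same proof covers the torsion case.
\end{abstract}

\section{Introduction}

In a linear phase space, a symplectic transformation near the identity
can be generated by a function of the mid-point between a point and
its image. The values of this function are expressed by symplectic
areas \cite{B,M}. Karasev \cite{K1} extended this picture to general
symplectic manifolds, with the geodesics of an {\it Ether
Hamiltonian\/}~$\cH$ \cite{K} in place of straight segments. His
central result is the {\it membrane representation\/} of phase
functions \cite[Theorems 3.2, 5.1 and Corollary 5.2]{K1}. It is
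accompanied by a description of the {\it phase product\/}
\cite[Theorems 6.1, 6.2]{K1}.

The membrane argument, written out in \cite[Secs.~7, 8]{K1}, passes
through the cotangent bundle. One inverts $\cH$ to obtain two
fibrations, establishes the Lie--Engel bracket relations for them, and
deduces that together they form a symplectic mapping. The membrane is
then cut in two, both halves are lifted to one surface in the
cotangent bundle, and the Stokes theorem is applied there. The
derivatives of the triangle area and the phase function of a
Hamiltonian flow are taken separately from~\cite{K}.

We replace all of this by one lemma. Let $\omega=d\theta$, and let $A$
be the integral of $\theta$ along the Ether geodesic with origin~$z$,
mid-point~$x$, and end~$a$. Then
$$
dA=a^*\theta-z^*\theta-\cH_x(a).
$$
The only computation in the proof is a two-line application of
Hamilton's equations. The theorems listed above then follow by
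substitution, with the original hypotheses and additive constants.
From \cite{K,K1} we use definitions only.

The lemma is proved in Sec.~3 and the membrane representation in
Sec.~4. Sections~5 and~6 treat flows and products, and Sec.~7 allows
torsion. The groupoid constructions of \cite[Secs.~7--9]{K1} are
outside our scope.

\section{Ether Hamiltonian and chords}

Let $(\cX,\omega)$ be a symplectic manifold. We sum over repeated
indices and follow the sign conventions of~\cite{K}:
$$
\omega=\tfrac12\omega_{jk}\,dz^k\wedge dz^j,\qquad
\iota_{V_f}\omega=-df,\qquad \{f,g\}=V_fg .
$$

An {\it Ether Hamiltonian\/} is a smooth family of covectors
$\cH_x(z)=\cH_j(x,z)\,dx^j$ in $T^*_x\cX$, defined for $(x,z)$ in a
neighborhood of the diagonal and subject to (2.1), (2.2), and (2.4)
below. The first argument serves as a multidimensional time, and
$\pa_j\cH_k$ denotes a derivative in this argument. The
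derivative~$D$, brackets, and Hamiltonian fields refer to the second
argument. The first two conditions are
\begin{gather}
\pa_j\cH_k-\pa_k\cH_j+\{\cH_j,\cH_k\}=0,
\tag{2.1}\\
\cH_x(x)=0,\qquad D_k\cH_j(x,x)=2\omega_{jk}(x).
\tag{2.2}
\end{gather}
By the zero curvature equation (2.1) and the Frobenius theorem, the
Hamilton system
\begin{equation}
\frac{\pa}{\pa x^j}s_x(z)=V_{\cH_j}\big(s_x(z)\big),\qquad s_z(z)=z,
\tag{2.3}
\end{equation}
has a solution on an open neighborhood of the diagonal in which, for
each~$z$, the times $x$ form a connected set. The mappings $s_x$ are
the {\it reflections}. The third condition is
\begin{equation}
\cH_x\big(s_x(z)\big)=-\cH_x(z).
\tag{2.4}
\end{equation}
A further boundary condition in \cite{K1} ties $D^2\cH$ to a
symplectic connection. We shall not need it.

On the space of pairs $(x,z)$ we put
$$
a\od s_x(z),\qquad p=p_j\,dx^j\od\cH_x(a).
$$
We regard the {\it momentum\/} $p$ both as a covector at $x$ and as a
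$1$-form on this space.

For $v\in T_x\cX$, let $\Exp_x(tv)$ be the trajectory of the function
$\frac12v^j\cH_j(x,\cdot)$ that passes through $x$ at $t=0$. This is
an {\it Ether geodesic}. Its arc
$$
\sigma(x,z)=\{\Exp_x(tv)\mid -1\le t\le1\},\qquad z=\Exp_x(-v),
$$
will be called the {\it chord\/} with mid-point $x$ and origin~$z$.
Lemma~3.1 will show that it ends at~$a$.

As in \cite{K1}, we work near the diagonal. By (2.2) and (2.3), the
differential of $\Exp_x$ at zero is the identity, and at points of the
diagonal
\begin{equation}
\delta a=2\,\delta x-\delta z,\qquad
\delta p=\omega\cdot(\delta a-\delta z).
\tag{2.5}
\end{equation}
So the inverse function theorem provides an open neighborhood $W$ of
the diagonal, inside the domain of~$s$, which is parametrized
diffeomorphically by each of the pairs
$$
(x,z),\qquad (x,v),\qquad (z,a),\qquad (x,p),
$$
with $v$ ranging over a ball centered at $0\in T_x\cX$. We fix any
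such $W$, and all chords are taken from it. Thus {\it a chord is
determined by the points $z,a$, and also by its mid-point and
momentum}.

\section{Action of a chord}

Whenever areas occur, we assume as in \cite{K1} that $\omega=d\theta$.
The area of a membrane is then the integral of $\theta$ over its
boundary. Define the {\it action\/} of a chord by
$$
A(x,z)\od\int_{\sigma(x,z)}\theta .
$$

\begin{lemma}
{\rm(i)} For any symplectic form $\omega$, exact or not,
\begin{equation}
a^*\omega-z^*\omega=dp.
\tag{3.1}
\end{equation}
The reflections are symplectic, and $s_x(\Exp_x(-v))=\Exp_x(v)$.

{\rm(ii)} If $\omega=d\theta$, then on $W$
\begin{equation}
dA=a^*\theta-z^*\theta-p.
\tag{3.2}
\end{equation}
\end{lemma}

\begin{proof}
(i) Let $\iota_j$ be the contraction with $\pa/\pa x^j$ in the
coordinates $(x,z)$. Hamilton's equations (2.3) and the chain rule for
$p_j=\cH_j(x,a)$ give
\begin{align*}
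\iota_j\,a^*\omega&=-D\cH_j\cdot da=\pa_k\cH_j\,dx^k-dp_j,\\
\iota_j(dp_k\wedge dx^k)
&=\big(\pa_j\cH_k+\{\cH_j,\cH_k\}\big)\,dx^k-dp_j,
\end{align*}
where the derivatives of $\cH$ are evaluated at $(x,a)$. The two lines
are equal by (2.1). Hence the form $a^*\omega-z^*\omega-dp$ has only
$dz\wedge dz$ terms. Since it is closed, its coefficients do not
depend on~$x$. They vanish at $x=z$, because $a=z$ and $p=0$ along the
diagonal. This proves (3.1).

For fixed $x$, formula (3.1) says that $s_x^*\omega=\omega$. Also,
$s_x$ fixes $x$ and changes the sign of $v^j\cH_j(x,\cdot)$ by (2.4).
Therefore it takes the trajectory $\Exp_x(-tv)$ to $\Exp_x(tv)$.

(ii) The form $\eta=a^*\theta-z^*\theta-p$ is closed by (3.1), and its
pull-back to the diagonal is zero. The paths
$t\mapsto(x,\Exp_x(-tv))$, $0\le t\le1$, contract $W$ onto the
diagonal. By the homotopy formula of the Poincar\'e lemma, the
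integral of $\eta$ along the path ending at $(x,z)$ is a primitive
of~$\eta$. On this path $dx=0$, so $p$ contributes nothing. The points
$a$ and $z$ move away from $x$ along the two halves of the chord. So
the integral equals $A(x,z)$.
\end{proof}

Let us indicate where the ingredients come from. Part~(i) is the
classical Poincar\'e--Cartan argument \cite[\S44]{A}, applied to the
form $\theta-\cH$ with the diagonal as the initial surface. The link
between compatibility of several Hamiltonian flows and closedness of
an action form is familiar in the theory of integrable systems
\cite{Su,CH}. In the coordinates $(x,p)$, identity (3.1) is the
symplectic identification with a domain in $T^*\cX$ that \cite{K1}
obtains from the Lie--Engel relations; for symmetric spaces
see~\cite{S}. The idea of integrating a potential along geodesic
chords, and of adding three such integrals to get a triangle area, is
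known for symmetric spaces \cite{W,RO} and for magnetic phase
spaces~\cite{KO}. Our contribution is to derive (3.2) directly from
(2.1) and (2.3), and to base the whole proof on it.

\section{Membrane representation}

Let $\wt U\subset\cX$ be open; the case $\wt U=\cX$ is included. We
call a mapping $\gamma:\wt U\to\cX$ {\it near-identical\/} if
\begin{equation}
\gamma(z)=s_{\tilde\gamma(z)}(z),\qquad (\tilde\gamma(z),z)\in W,
\tag{4.1}
\end{equation}
for a diffeomorphism $\tilde\gamma$ of $\wt U$ onto an open set~$U$.
Thus $\tilde\gamma(z)$ is the mid-point of the chord from $z$ to
$\gamma(z)$. For $x\in U$, the point $\tilde x=\tilde\gamma^{-1}(x)$
is the only solution of $\gamma(z)=s_x(z)$ with $(x,z)\in W$. It is
the fixed point of $s_x\circ\gamma$ used in~\cite{K1}. A function
$\Phi$ on $U$ is a {\it phase function\/} of $\gamma$ if
\begin{equation}
d\Phi=\alpha^\gamma,\qquad\text{where}\quad
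\alpha^\gamma(x)\od\cH_x\big(\gamma(\tilde x)\big).
\tag{4.2}
\end{equation}
By (2.4), one can also write $\alpha^\gamma(x)=-\cH_x(\tilde x)$.

Conversely, we call a function $\Phi$ on $U$ {\it near-constant\/} if
the equation $d\Phi(x)=\cH_x(s_x(z))$ is solved in $W$ by a
diffeomorphism $x=\tilde\gamma(z)$ of an open set onto~$U$. This
solution is unique, since $x$ and $p$ determine a chord. Then $\Phi$
is a phase function of the mapping (4.1), which it is said to {\it
generate}.

These definitions spell out the closeness assumptions of~\cite{K1}.
They are satisfied when $\gamma$ is $C^1$-close to the identity,
respectively when $d\Phi$ is $C^1$-small, because diffeomorphisms form
an open set in the strong $C^1$ topology \cite[Ch.~2, \S1]{Hi}.

\begin{theorem}
Let $\gamma$ be near-identical.

{\rm(i)} The mapping $\gamma$ is symplectic if and only if
$\alpha^\gamma$ is closed. In particular, every near-constant function
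generates a symplectic mapping, and a symplectic $\gamma$ has a phase
function if $U$ is simply connected.

{\rm(ii)} Every phase function $\Phi$ of $\gamma$ has the membrane
representation
\begin{equation}
\Phi(x)=\Phi(y)+\int_{\Sigma^\gamma(x,y)}\omega .
\tag{4.3}
\end{equation}
The oriented boundary of the membrane is
$$
\pa\Sigma^\gamma(x,y)
=c+\sigma(y,\tilde y)-\gamma(c)-\sigma(x,\tilde x),
$$
where $c$ is any curve in $\wt U$ from $\tilde x$ to~$\tilde y$.

{\rm(iii)} Let $\gamma$ be a diffeomorphism onto its image that has a
phase function, and let $U$ be connected. Denote by $\Phi^\gamma_y$
the phase function vanishing at~$y$. Then
\begin{gather*}
\Phi^\gamma_y(x)+\Phi^\gamma_x(y)=0,\qquad
\Phi^\gamma_y(x)+\Phi^\gamma_w(y)+\Phi^\gamma_x(w)=0,\\
\Phi^{\gamma^{-1}}_y=-\Phi^\gamma_y .
\end{gather*}
\end{theorem}

\begin{proof}
Substitute $x=\tilde\gamma(z)$ in Lemma~3.1. Then $a=\gamma(z)$ and
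$p=\tilde\gamma^*\alpha^\gamma$. Formula (3.1) becomes
$\gamma^*\omega-\omega=\tilde\gamma^*d\alpha^\gamma$, which
proves~(i).

To a function $\Phi$ on $U$ assign its {\it action function\/} $F$ on
$\wt U$ by
\begin{equation}
F(\tilde x)\od\Phi(x)+A(x,\tilde x).
\tag{4.4}
\end{equation}
Formula (3.2) gives
$dF=\gamma^*\theta-\theta+\tilde\gamma^*(d\Phi-\alpha^\gamma)$. Hence
\begin{equation}
\text{$\Phi$ is a phase function of $\gamma$}
\quad\Longleftrightarrow\quad dF=\gamma^*\theta-\theta .
\tag{4.5}
\end{equation}
Integrating the last equality along $c$, we get
$$
\Phi(x)-\Phi(y)
=\int_c\theta+A(y,\tilde y)-\int_{\gamma(c)}\theta-A(x,\tilde x).
$$
This is (4.3).

The first two identities in (iii) hold because
$\Phi^\gamma_y=\Phi-\Phi(y)$. The chords of $\gamma^{-1}$ are those of
$\gamma$ run backwards, with the same mid-points. So
$\alpha^{\gamma^{-1}}(x)=\cH_x(\tilde x)=-\alpha^\gamma(x)$, and the
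third identity follows.
\end{proof}

\begin{remark}
Each of the conditions $p=0$ and $a=z$ means that the chord is a
single point. So the stationary points of $\Phi$ are the fixed points
of~$\gamma$. At such a point, substituting
$\delta a=d\gamma\,\delta z$ and $\delta p=D^2\Phi\,\delta x$ in (2.5)
gives the Cayley formula
$D^2\Phi=2\omega\,(d\gamma-I)(d\gamma+I)^{-1}$ of
\cite[Theorem 3.1\,(iii)]{K1}.
\end{remark}

\begin{remark}
Suppose that the ends $z(x)$, $a(x)$ of a smooth family of chords lie
on a Lagrangian submanifold~$\lambda$. Join them by a smooth family of
paths $\kappa_x$ in~$\lambda$. Since $\theta$ is closed on~$\lambda$,
we have $d\int_{\kappa_x}\theta=a^*\theta-z^*\theta$. Subtracting
(3.2), we see that the area bounded by $\kappa_x-\sigma(x,z(x))$ has
differential $\cH_x(a(x))$. This is the chord formula of
\cite[Theorem 8.1]{K1}, due to Berry \cite{B} in the plane.
\end{remark}

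\section{Dynamic phase functions}

Let $\gamma^t$ be the flow of a Hamilton function~$H$. On a relatively
compact domain it is near-identical for small~$t$. Let $\Sigma^t(x)$
be a membrane whose boundary follows the trajectory from $\tilde x$ to
$\gamma^t(\tilde x)$ and returns along the chord with mid-point~$x$.

\begin{theorem}
The function
\begin{equation}
\Phi^t(x)\od\int_{\Sigma^t(x)}\omega-tH(\tilde x)
\tag{5.1}
\end{equation}
is a phase function of~$\gamma^t$.
\end{theorem}

\begin{proof}
Since $H$ is constant along trajectories, the action function (4.4) of
$\Phi^t$ is the usual action
\begin{equation}
F^t=\int_0^t\big(\theta(V_H)-H\big)\circ\gamma^\tau\,d\tau .
\tag{5.2}
\end{equation}
By Cartan's formula, the Lie derivative of $\theta$ along $V_H$ is
$d(\theta(V_H)-H)$. Hence $dF^t=(\gamma^t)^*\theta-\theta$, and (4.5)
applies.
\end{proof}

Formula (5.1) was obtained in \cite{K}. For linear and symmetric
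spaces see \cite{M} and \cite{RO}, respectively.

\section{Phase product}

For three nearby points $z_0,z_1,z_2$, denote by $x'$, $x''$, $x$ the
mid-points of the chords from $z_0$ to~$z_1$, from $z_1$ to~$z_2$, and
from $z_0$ to~$z_2$. By (2.5), to first order each mid-point is the
half-sum of two vertices. So the passage from vertices to mid-points
is a diffeomorphism between neighborhoods of the diagonal in~$\cX^3$.
We call the corresponding triangles {\it small}. The area of a small
triangle, as a function of its mid-points, is
\begin{equation}
\Phi_{x'',x'}(x)\od\int_{\Delta(x'',x',x)}\omega
=A(x',z_0)+A(x'',z_1)-A(x,z_0).
\tag{6.1}
\end{equation}
Apply (3.2) to the three summands. The terms $z_i^*\theta$ cancel in
pairs, and the full differential of the area in $(x'',x',x)$ is
\begin{equation}
d\big[\Phi_{x'',x'}(x)\big]
=\cH_x(z_2)-\cH_{x'}(z_1)-\cH_{x''}(z_2).
\tag{6.2}
\end{equation}

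The {\it phase product\/} $(\Phi''\circ\Phi')(x)$ is the stationary
value, with respect to $x'$ and~$x''$, of the sum
\begin{equation}
\Phi''(x'')+\Phi'(x')+\Phi_{x'',x'}(x).
\tag{6.3}
\end{equation}
We take near-constant functions $\Phi'$, $\Phi''$ that generate
$\gamma'$, $\gamma''$. We assume that $\gamma=\gamma''\circ\gamma'$ is
near-identical and that the triangles with vertices $z$, $\gamma'(z)$,
$\gamma(z)$ are small. These assumptions ensure that the point
$\tilde x$ and the triangle in the next theorem are defined. They hold
when $d\Phi'$ and $d\Phi''$ are $C^1$-small.

\begin{theorem}
{\rm(i)} For each $x=\tilde\gamma(\tilde x)$, the sum {\rm(6.3)} has
exactly one stationary point $(x'',x')$. It corresponds to the
triangle with vertices $\tilde x$, $\gamma'(\tilde x)$,
$\gamma(\tilde x)$. The product is a phase function of the
composition{\rm:}
\begin{equation}
d(\Phi''\circ\Phi')(x)=\cH_x\big(\gamma(\tilde x)\big).
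\tag{6.4}
\end{equation}

{\rm(ii)} The operation $\circ$ is associative whenever the products
involved are defined as above, and the zero function is its unit.

{\rm(iii)} For small $t$ and $\tau$, the functions {\rm(5.1)} satisfy
$\Phi^\tau\circ\Phi^t=\Phi^{\tau+t}$.

{\rm(iv)} For nearby $x'$ and $x''$, the area $\Phi_{x'',x'}$ is a
phase function of the Ether translation $g=s_{x''}\circ s_{x'}$, and
it vanishes at $x=x''$.
\end{theorem}

\begin{proof}
By (6.2), the differential of (6.3) is
$$
\big[d\Phi'(x')-\cH_{x'}(z_1)\big]
+\big[d\Phi''(x'')-\cH_{x''}(z_2)\big]+\cH_x(z_2).
$$
A chord is determined by its mid-point and momentum, and also by its
ends. Hence the first bracket vanishes exactly when
$z_1=\gamma'(z_0)$, and the second exactly when $z_2=\gamma''(z_1)$.
Since $z_2=s_x(z_0)$, these conditions force $z_0=\tilde x$.
Conversely, the triangle named in (i) satisfies them. It depends
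smoothly on~$x$, and the remaining term gives (6.4). This proves~(i).

Now insert (6.1) in (6.3) and compare with (4.4). We find that the
action function of $\Phi''\circ\Phi'$ is
\begin{equation}
F=F'+F''\circ\gamma',
\tag{6.5}
\end{equation}
where $F'$ and $F''$ are the action functions of the factors, and the
circle denotes composition of mappings. By (4.4), the pair
$(\gamma,F)$ determines the phase function.

Both bracketings of a triple product have the mapping
$\gamma'''\circ\gamma''\circ\gamma'$ and the action function
$F'+F''\circ\gamma'+F'''\circ\gamma''\circ\gamma'$. The zero function
has $\gamma=\id$ and $F=0$. This proves~(ii). Assertion (iii) follows
from (6.5), since (5.2) gives $F^{\tau+t}=F^t+F^\tau\circ\gamma^t$.

Finally, fix $x'$ and~$x''$, so that $z_2=g(z_0)$. The mapping
$x\mapsto z_0$ has a smooth left inverse, which sends $z_0$ to the
mid-point between $z_0$ and $g(z_0)$. It is therefore a diffeomorphism
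onto an open set, on which $g$ is near-identical. Then (6.2) is
equation (4.2) for~$g$. At $x=x''$ we have $z_0=z_1=x'$, so (6.1)
vanishes.
\end{proof}

Part (i) contains \cite[Theorems 6.1\,(ii) and 6.2]{K1}, and the other
parts give the rest of \cite[Theorem 6.1]{K1}. The triangle rule was
known earlier for linear and symmetric spaces \cite{M,W,S,RO}. Formula
(6.5) is the standard addition law for actions of exact symplectic
mappings; see \cite[Ch.~9]{MS}. Thus the substitution (4.4) turns the
phase product into addition of actions.

\section{The torsion case}

For the {\it internal Hamiltonians\/} of \cite[Sec.~10]{K1}, one keeps
(2.1) and $\cH_x(x)=0$, and drops (2.4). The matrix $D\cH_x(x)$ is
only required to be invertible, as it must be for the connection
(10.1) of \cite{K1} to be defined. This connection may have torsion,
and $s_x$ need not be an involution.

The proof of (3.1) used only (2.1), (2.3), and $\cH_x(x)=0$. So $s_x$
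is still symplectic, and hence invertible near~$x$. The chord is now
the {\it internal geodesic\/} with center~$x$. It consists of the path
$t\mapsto s_x^{-1}(\Exp_x(tv))$, $0\le t\le1$, run backwards, followed
by the path $t\mapsto\Exp_x(tv)$. Its origin is
$z=s_x^{-1}(\Exp_x(v))$ and its end is $a=s_x(z)$.

\begin{theorem}
With internal geodesics as chords and centers as mid-points, formula
{\rm(3.2)} and Theorems~{\rm4.1, 5.1, 6.1} hold for internal
Hamiltonians, with the identity for $\gamma^{-1}$ omitted from
Theorem~{\rm4.1\,(iii)}.
\end{theorem}

\begin{proof}
We first check that the same parametrizations are available. Put
$M=Ds_x(x)$. This matrix is symplectic. Differentiating $s_x(x)=x$, we
see that $I-M$ equals $\pa s/\pa x$ on the diagonal, which is
invertible by (2.3). The derivative of $z$ in $v$ at $v=0$ is
$\frac12M^{-1}(I-M)$, and (2.5) is replaced by
$$
\delta a=(I-M)\,\delta x+M\,\delta z,\qquad
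\delta p=D\cH\cdot M(\delta z-\delta x).
$$
So $W$ exists as in Sec.~2. If a variation of a one-point triangle
fixes its three centers, then $\delta z_1=M\delta z_0$ and
$\delta z_2=M^2\delta z_0=M\delta z_0$. Hence the variation is zero,
and small triangles are again parametrized by their centers.

In the proof of (3.2), contract $W$ along the paths
$t\mapsto\big(x,s_x^{-1}(\Exp_x(tv))\big)$. The points $z$ and $a$
again trace the two halves of the chord, this time by definition. The
proofs of the three theorems use only (3.1), (3.2), and these
parametrizations, except at the omitted identity.
\end{proof}

\end{document}
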